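# A Fourier approach to spectral stability of small-amplitude shock profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plaza and Zumbrun proved that weak, genuinely nonlinear shock profiles are spectrally stable, for both strictly parabolic and relaxation systems, under a purely spectral dissipativity condition. Their proof reduces the Evans function to that of Burgers equation and passes through several frequency regimes. The available energy proofs need additional symmetry or positivity. We give a short proof of both theorems under the original hypotheses. Plancherel's theorem shows that an unstable eigenfunction would vary slowly and have nearly orthogonal characteristic components. A single Goodman-type energy identity then forces it to vanish. No symmetry assumption, rescaling, or decay rate for the profile is used.

## Section 1. Introduction

This paper concerns the stability of weak shock profiles of viscous conservation laws

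$$u_t+f(u)_x=(B(u)u_x)_x \tag{1.1}$$

and of relaxation systems

$$u_t+\tilde f(u,v)_x=0,\qquad v_t+\tilde g(u,v)_x=q(u,v), \tag{1.2}$$

where $x\in\mathbb R$, $u\in\mathbb R^n$, $v\in\mathbb R^r$. A profile is a traveling wave with distinct limits at $\pm\infty$. We work in the frame in which it is stationary, and call $\epsilon:=|u_+-u_-|$ its amplitude.

The first stability results for systems were obtained by energy estimates [MN, Go.1–2]. Goodman's estimate requires the viscosity to be positive definite in some basis of characteristic vectors. Combined with the compensators of Shizuta and Kawashima [SK], it was extended to symmetric hyperbolic–parabolic systems by Humpherys and Zumbrun [HuZ], and to symmetric relaxation systems by Mascia and Zumbrun [MZ.2].

A second line of work uses the Evans function. Freistühler and Szmolyan [FreS] treated identity viscosity, and Bärlin [B.1] adapted their method to hyperbolic regularizations. Plaza and Zumbrun [PZ] treated (1.1) and (1.2) with no symmetry, assuming only that constant states are dissipative in the spectral sense. To our knowledge, theirs has remained the only proof in that generality. We give here a direct one.

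**Spectral stability.** Let $L$ be the linearized operator about the profile.

**Definition 1.1.** The profile is *strongly spectrally stable* if $LU=\lambda U$ has no nonzero $L^2$ solution with $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$.

Our main results, Theorems 3.1 and 4.1, assert this property for small $\epsilon$. They are the theorems with the same numbers in [PZ]. As explained there, linearized and nonlinear orbital stability then follow from [ZH, Z] and [MZ.1].

**The argument.** A viscous system can be written in the form (1.2) with the term $v_t$ deleted, so we treat both classes together. Apart from a bound on $|\lambda|$, there are three steps.

1. The system frozen at the limiting state has neutral modes only at wave number zero. Hence an unstable eigenfunction varies slowly in $L^2$.
2. At each wave number, a given $\lambda$ can resonate with at most one characteristic speed. Hence the characteristic components of the eigenfunction are nearly orthogonal.
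3. An energy estimate therefore sees only the *diagonal* entries of the effective viscosity. Dissipativity makes these positive, and Goodman's weighted estimate closes.

**Relation to earlier work.** The closest argument is [MZ.2]. From it we take the plan of bounding derivatives, eliminating the relaxed variable, and applying Goodman's method to the result. That paper also allows a singular flux Jacobian, which neither [PZ] nor we do. The flux variables, integrated variable and weights go back to [Go.1–2], and the use of a center manifold for the profile to [MP]. Fourier splitting as in step 1 is familiar from long-wave limits of solitary waves [PW]. Step 2 plays the role of the compensator of [SK].

The simplification has two sources. Two elementary Fourier lemmas replace the Kawashima-type estimates, and with them the symmetry assumptions. Also, the reduced equation is kept exact, so that errors need only be $o(1)$ and no powers of $\epsilon$ have to be tracked. Nothing proved in [PZ] or [MZ.2] is used.

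**Plan of the paper.** Section 2 excludes bounded unstable eigenvalues for a class of systems containing (1.1) and (1.2). Sections 3 and 4 exclude large eigenvalues in the parabolic and relaxation cases, respectively, and conclude.

## Section 2. Fourier framework

We argue along sequences $\epsilon\to0$ and usually suppress the index $\epsilon$. Constants $c,C>0$ are independent of $\epsilon$, and $o(1)$ tends to zero uniformly in $x$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the complex $L^2(\mathbb R)$ inner product and norm, and $\operatorname{Re}M$ for the symmetric part of a real matrix. If $M(x)$ is real symmetric, $M$ and $M'$ are bounded, and $y\in H^1$, then

$$\operatorname{Re}\langle My',y\rangle=-\tfrac12\langle M'y,y\rangle. \tag{2.1}$$

### 2.1. Slow variation and decoupling

**Lemma 2.1.** *Let $M$ be a constant matrix with no eigenvalue in $i\mathbb R\setminus\{0\}$. If a sequence of nonzero $V\in H^1$ satisfies $\|V'-MV\|=o(\|V\|)$, then $\|V'\|=o(\|V\|)$ and $M$ is singular.*

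**Proof.** For each $\delta>0$, the matrix $\xi(i\xi-M)^{-1}$ is bounded on $|\xi|\ge\delta$. Plancherel's theorem therefore gives
$$\|V'\|\le\delta\|V\|+C_\delta\|V'-MV\|.$$
Since $\delta$ is arbitrary, $\|V'\|=o(\|V\|)$. Then also $\|MV\|=o(\|V\|)$, so $M$ is singular. ∎

**Lemma 2.2.** *Let $D$ and $E$ be constant real matrices, with $D$ diagonal. Split $E$ into blocks $E_{jk}$ according to the distinct eigenvalues $d_j$ of $D$, and suppose that $\operatorname{Re}E_{jj}>0$ for all $j$. If a sequence $y\in L^2$ satisfies*
$$\|(D-m)\hat y\|=o(\|y\|)$$
*for some sequence of complex scalar functions $m(\xi)$, then eventually $\operatorname{Re}\langle Ey,y\rangle\ge c\|y\|^2$.*

**Proof.** Split $y$ into the corresponding blocks $y_j$. At each $\xi$,
$$|d_j-d_k|\,|\hat y_j|\,|\hat y_k|\le|(d_j-m)\hat y_j|\,|\hat y_k|+|\hat y_j|\,|(d_k-m)\hat y_k|.$$
Integrating gives $\langle E_{jk}y_k,y_j\rangle=o(\|y\|^2)$ for $j\ne k$. The diagonal terms give the lower bound. ∎

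### 2.2. A common form for the equations

Fix $\kappa\in\{0,1\}$ and consider

$$u_t+\tilde f(u,v)_x=0,\qquad \kappa v_t+\tilde g(u,v)_x=q(u,v) \tag{2.2}$$

near a state $U_0=(u_0,v_0)$ with $q(U_0)=0$. Put
$$U=(u,v),\qquad \mathcal A=D(\tilde f,\tilde g),\qquad \mathcal Q=D(0,q),\qquad \Gamma=\operatorname{diag}(I,\kappa I).$$
A subscript $0$ on a matrix function denotes its value at $U_0$. We assume:

**(A0)** $\tilde f,\tilde g,q\in C^2$, the matrix $\mathcal A_0$ is invertible, $\operatorname{Re}\sigma(q_v(U_0))<0$, and $q_u(U_0)=0$.

Thus $q=0$ defines a graph $v=v^*(u)$ with $Dv^*(u_0)=0$. Set $f(u):=\tilde f(u,v^*(u))$.

**(A1)** $Df(u_0)$ has real, simple eigenvalues. The $p$-th is zero, and its left and right eigenvectors satisfy $l_pD^2f(u_0)(r_p,r_p)\ne0$.

**(A2)** For some $\theta>0$ and all real $\xi$,
$$\det(\lambda\Gamma+i\xi\mathcal A_0-\mathcal Q_0)=0\quad\Longrightarrow\quad\operatorname{Re}\lambda\le-\frac{\theta\xi^2}{1+\xi^2}.$$

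Let $\bar U=\bar U^\epsilon$ be nonconstant stationary solutions with limits $U_\pm$ at $\pm\infty$, converging uniformly to $U_0$. They solve

$$\bar U'=\mathcal A(\bar U)^{-1}\big(0,q(\bar U)\big). \tag{2.3}$$

Hence $\bar U'$ never vanishes, tends to zero at $\pm\infty$, and is $o(1)$. With coefficients evaluated at $\bar U(x)$, the eigenvalue equation is

$$\lambda\Gamma U+(\mathcal AU)'=\mathcal QU. \tag{2.4}$$

In the flux variables $V=(F,G):=\mathcal AU$ it reads

$$F'=-\lambda u,\qquad G'=q_uu+(q_v-\kappa\lambda)v. \tag{2.5}$$

In particular, $L^2$ solutions lie in $H^1$. The goal of this section is the following.

**Proposition 2.3.** *Assume (A0)–(A2) and fix $\rho>0$. For $\epsilon$ sufficiently small, (2.4) has no nonzero $L^2$ solution with $\operatorname{Re}\lambda\ge0$ and $0<|\lambda|\le\rho$.*

Define the $C^1$ matrix function $A$ and the constant Chapman–Enskog viscosity $B_*$ by
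$$A(U):=\tilde f_u-\tilde f_vq_v^{-1}q_u,\qquad B_*:=-\big(\tilde f_vq_v^{-1}\tilde g_u\big)(U_0).$$
Note that $A(u,v^*(u))=Df(u)$. After a constant linear change of $u$, we may take $A_0$ diagonal. Near $U_0$, the matrix $A(U)$ then has real $C^1$ eigenvalues $a_j(U)$ and left eigenvectors $l_j(U)$, with $l_j(U_0)=e_j^T$.

Let $\partial$ denote $\partial/\partial u_p$ at $U_0$. Since $Dv^*(u_0)=0$, condition (A1) says that $\partial a_p\ne0$. Reversing the sign of $u_p$ if necessary, we have

$$a_p(U_0)=0,\qquad \partial a_p<0. \tag{2.6}$$

**Lemma 2.4.** *There is a matrix function $N(U,\lambda)$, of class $C^1$ near $(U_0,0)$ and with $N(U_0,0)\mathcal A_0(u,0)=B_*u$, such that for small $|\lambda|$ every solution of (2.4) satisfies, pointwise,*

$$F=Au-NV',\qquad |v|\le o(1)|u|+C|V'|. \tag{2.7}$$

**Proof.** Put $z:=v+q_v^{-1}q_uu$. By (2.5),
$$(q_v-\kappa\lambda)z=G'+\kappa q_v^{-1}q_uF'.$$
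Thus $z=TV'$, where $T:=(q_v-\kappa\lambda)^{-1}(\kappa q_v^{-1}q_u,\ I)$. The bound on $v$ follows because $q_u=o(1)$. Since $F=Au+\tilde f_vz$, we take $N:=-\tilde f_vT$. At $(U_0,0)$ this equals $(0,-\tilde f_vq_v^{-1})$, which maps $\mathcal A_0(u,0)=(\tilde f_uu,\tilde g_uu)$ to $B_*u$. ∎

**Lemma 2.5.** *The diagonal entries $\beta_j$ of $B_*$ are positive.*

**Proof.** Evaluate all coefficients at $U_0$. For small $(\xi,\lambda)$, taking a Schur complement turns the equation in (A2) into
$$\det\Big(\lambda+i\xi A_0+\xi^2\,\tilde f_v(\kappa\lambda+i\xi\tilde g_v-q_v)^{-1}\tilde g_u\Big)=0.$$
Put $\lambda=-i\xi a_j-\xi^2\mu$. Divide row $j$ by $\xi^2$ and the other rows by $\xi$. As $\xi\to0$, the determinant converges, locally uniformly in $\mu\in\mathbb C$, to
$$(\beta_j-\mu)\prod_{k\ne j}i(a_k-a_j).$$
By Hurwitz's theorem it has zeros $\mu(\xi)\to\beta_j$. By (A2), $\operatorname{Re}\mu(\xi)\ge\theta/(1+\xi^2)$. Hence $\beta_j\ge\theta$. ∎

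### 2.3. The profile and the weight

All we need to know about the profile is its direction. We use the center manifold theorem in the following form [V]. Near a rest point of a $C^2$ vector field there is a $C^1$ manifold, tangent at that point to the center subspace, that contains every orbit staying sufficiently close to the rest point for all $x\in\mathbb R$.

**Lemma 2.6.** *With $e:=(e_p,0)$, we have $\bar U'=|\bar U'|\,(e+o(1))$.*

**Proof.** In the coordinates $(\tilde f,\tilde g)$, the vector field (2.3) is $C^2$, so the theorem applies. In the original coordinates its linearization at $U_0$ is $M:=\mathcal A_0^{-1}\mathcal Q_0$. By (A2) with $\lambda=0$, the center subspace of $M$ is its generalized kernel.

The profiles lie on the center manifold and satisfy $D\tilde f(\bar U)\bar U'=0$. So every limit of the unit vectors $\bar U'/|\bar U'|$ as $\epsilon\to0$, along any sequence of points $x$, lies in
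$$Z:=(\text{generalized kernel of }M)\cap\ker D\tilde f(U_0).$$
Since $D\tilde f(U_0)M=0$, the space $Z$ is invariant under $M$. On $Z$, the map $M$ is nilpotent with kernel $\{(u,0):A_0u=0\}=\mathbb Re$.

If $\dim Z>1$, then $M(u,v)=e$ for some $(u,v)\in Z$. At $U_0$ this gives $q_vv=\tilde g_ue_p$ and $A_0u+\tilde f_vv=0$, so that $A_0u=B_*e_p$. The $p$-th component reads $0=\beta_p$, contrary to Lemma 2.5. Thus $Z=\mathbb Re$ and
$$\bar U'=\pm|\bar U'|(e+o(1)),$$
with a sign that is independent of $x$ by continuity.

Suppose that the sign is negative for some small $\epsilon$. By (2.6), $a_p(\bar U)$ is then strictly increasing, so $a_p(U_+)>0$ or $a_p(U_-)<0$. Now $\bar U'$ solves (2.4) with $\lambda=0$ and $F=0$. For this solution, put $\phi:=l_pNV$. Lemma 2.4 gives
$$\phi=-|\bar U'|(\beta_p+o(1))<0,\qquad \phi(\pm\infty)=0,$$
$$\phi'=a_p\,l_p\bar u'+(l_pN)'V=-|\bar U'|\Big((1+o(1))a_p+O(|\bar U'|)\Big).$$
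If $a_p(U_+)>0$, then $\phi'<0$ near $+\infty$. If $a_p(U_-)<0$, then $\phi'>0$ near $-\infty$. Neither is possible for a negative function tending to zero. ∎

The next lemma expresses Goodman's weights as a fixed function of the state.

**Lemma 2.7.** *There is a real symmetric $C^1$ matrix function $S(U)$, with $S_0=I$, such that $SA$ is symmetric and, along profiles of small amplitude,*

$$(SA)'\le-c|\bar U'|\,I. \tag{2.8}$$

**Proof.** For a constant $K>0$, set
$$S:=\sum_jl_j^Tl_j+Ka_p\sum_{j\ne p}a_j^{-1}l_j^Tl_j.$$
Then $S_0=I$ and
$$SA=\sum_ja_j\,l_j^Tl_j+Ka_p\sum_{j\ne p}l_j^Tl_j.$$
Since $a_p(U_0)=0$,
$$\partial(SA)=H+K(\partial a_p)(I-e_pe_p^T),\qquad H:=\partial\sum_ja_j\,l_j^Tl_j.$$
The matrix $H$ does not depend on $K$, and
$$H_{pp}=\partial\sum_ja_j(l_je_p)^2=\partial a_p<0.$$
Hence $\partial(SA)$ is negative definite for large $K$. Fix such a $K$. By Lemma 2.6, $(SA)'=|\bar U'|\big(\partial(SA)+o(1)\big)$, which proves (2.8). ∎

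### 2.4. Exclusion of bounded frequencies

**Proof of Proposition 2.3.** Suppose that the assertion fails. Then along a sequence $\epsilon\to0$ there are nonzero $L^2$ solutions of (2.4) with $\lambda\ne0$, $\operatorname{Re}\lambda\ge0$ and $\lambda\to\lambda_0\in\mathbb C$.

*Step 1: slow variation.* We have $V'=(\mathcal Q-\lambda\Gamma)\mathcal A^{-1}V$, and the coefficient converges uniformly to
$$M_0:=\operatorname{diag}\big(-\lambda_0I,\ q_v(U_0)-\kappa\lambda_0\big)\,\mathcal A_0^{-1}.$$
By (A2), $M_0$ has no eigenvalue in $i\mathbb R\setminus\{0\}$. Lemma 2.1 shows that $\|V'\|=o(\|V\|)$ and that $M_0$ is singular. By (A0), the latter forces $\lambda_0=0$.

Lemma 2.4 now applies and gives $\|v\|=o(\|V\|)$. Since $V=\mathcal A(u,v)$, we obtain

$$\|V\|\le C\|u\|,\qquad \|V'\|+\|NV-B_*u\|=o(\|u\|). \tag{2.9}$$

In particular, $u\ne0$.

*Step 2: decoupling.* Put $w:=-F/\lambda\in H^1$. By (2.5) and (2.7),

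$$w'=u,\qquad \lambda w+Aw'=NV'. \tag{2.10}$$

By (2.9), $\|\lambda w+A_0w'\|=o(\|u\|)$. In Fourier variables, this says that
$$\|(A_0-i\lambda/\xi)\hat u\|=o(\|u\|).$$
Lemmas 2.2 and 2.5 give $\operatorname{Re}\langle B_*u,u\rangle\ge c\|u\|^2$. Using (2.9) and $S=I+o(1)$, we conclude that

$$\operatorname{Re}\langle SNV,u\rangle\ge c\|u\|^2. \tag{2.11}$$

*Step 3: the energy identity.* Take the real part of the inner product of (2.10) with $Sw$. Using (2.1) and integrating by parts,
$$\operatorname{Re}\lambda\,\langle Sw,w\rangle-\tfrac12\langle(SA)'w,w\rangle+\operatorname{Re}\langle SNV,u\rangle=-\operatorname{Re}\langle(SN)'V,w\rangle.$$
The first term is nonnegative, and $|(SN)'|\le C|\bar U'|$. Writing $J^2:=\int|\bar U'||w|^2\,dx$, we find from (2.8), (2.11) and (2.9) that
$$c\big(J^2+\|u\|^2\big)\le C\int|\bar U'|\,|V|\,|w|\,dx\le C\sup|\bar U'|^{1/2}\,\|u\|\,J=o\big(J^2+\|u\|^2\big).$$
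This contradicts $u\ne0$. ∎

## Section 3. Stability for parabolic systems

Let $\bar u^\epsilon$ be stationary profiles of (1.1), converging uniformly to a state $u_0$ as $\epsilon\to0$. The hypotheses are those of [PZ, Section 3]:

**(H0)** $f,B\in C^2$.

**(H1)** $\operatorname{Re}\sigma(B(u_0))>0$.

**(H2)** $Df(u_0)$ has real, simple eigenvalues.

**(H3)** $\operatorname{Re}\sigma\big(-i\xi Df(u_0)-\xi^2B(u_0)\big)\le-\theta\xi^2$ for some $\theta>0$ and all real $\xi$.

**(H4)** Zero is an eigenvalue of $Df(u_0)$, and its left and right eigenvectors satisfy $l_pD^2f(u_0)(r_p,r_p)\ne0$.

**Theorem 3.1.** *Under (H0)–(H4), the profiles $\bar u^\epsilon$ are strongly spectrally stable for all sufficiently small $\epsilon$.*

**Proof.** Integrating the profile equation gives $B(\bar u)\bar u'=f(\bar u)-f(u_-)$, so $\bar u'=o(1)$. The eigenvalue equation is

$$\lambda u+(\tilde Au)'=(Bu')',\qquad \tilde Au:=Df(\bar u)u-(DB(\bar u)u)\bar u'. \tag{3.1}$$

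Its coefficients are bounded and $B$ is uniformly invertible, so $L^2$ solutions lie in $H^2$.

*Large frequencies.* By (H1) and Lyapunov's lemma, there is a constant real symmetric $P>0$ with $\operatorname{Re}(PB(u_0))>0$. Pairing (3.1) with $Pu$ gives
$$\lambda\langle Pu,u\rangle+\langle PBu',u'\rangle=\langle P\tilde Au,u'\rangle.$$
For $\operatorname{Re}\lambda\ge0$ and small $\epsilon$, the real part yields $\|u'\|\le C\|u\|$. The same identity then yields $|\lambda|\le C$ whenever $u\ne0$.

*Bounded frequencies.* With $v=-u_x$, equation (1.1) becomes (2.2) with
$$\kappa=0,\qquad \tilde f=f(u)+B(u)v,\qquad \tilde g=u,\qquad q=-v,\qquad U_0=(u_0,0).$$
The profiles $(\bar u,-\bar u')$ converge uniformly to $U_0$, and an eigenfunction $u$ gives the $L^2$ solution $(u,-u')$ of (2.4).

Condition (A0) holds because $B(u_0)$ is invertible. Condition (A1) is (H2) together with (H4). The determinant in (A2) equals $\det(\lambda+i\xi Df(u_0)+\xi^2B(u_0))$, so (A2) follows from (H3). Proposition 2.3 completes the proof. ∎

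## Section 4. Stability for relaxation systems

Consider (1.2), with an equilibrium manifold $q(u,v^*(u))=0$ along which $\operatorname{Re}\sigma(q_v)<0$. Define $f$, $\mathcal A$ and $\mathcal Q$ as in Section 2.2. Let $\bar U^\epsilon$ be stationary profiles, converging uniformly to $U_0=(u_0,v^*(u_0))$ as $\epsilon\to0$. The hypotheses are those of [PZ, Section 4]:

**(H0)** $\tilde f,\tilde g,q\in C^2$.

**(H1)** Near $U_0$, the eigenvalues of $\mathcal A$ are real, semisimple, of constant multiplicity, and nonzero.

**(H2)** $Df(u_0)$ has real, simple eigenvalues.

**(H3)** $\operatorname{Re}\sigma(\mathcal Q_0-i\xi\mathcal A_0)\le-\theta\xi^2/(1+\xi^2)$ for some $\theta>0$ and all real $\xi$.

**(H4)** Zero is an eigenvalue of $Df(u_0)$, and its left and right eigenvectors satisfy $l_pD^2f(u_0)(r_p,r_p)\ne0$.

**Theorem 4.1.** *Under (H0)–(H4), the profiles $\bar U^\epsilon$ are strongly spectrally stable for all sufficiently small $\epsilon$.*

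**Remark 4.2.** In [PZ], conditions (H2) and (H3) are displayed at the endstates and used uniformly in $\epsilon$: the expansions of Lemma 4.7 there are taken in a fixed neighborhood of $U_0$. Letting $\epsilon\to0$ in the uniform conditions gives the form stated above.

**Proof of Theorem 4.1.** *Bounded frequencies.* Put $R:=(q_v^{-1}q_u)(U_0)$. Replace $v$ by $v+Ru$ and $\tilde g$ by $\tilde g+R\tilde f$. This constant change preserves the form (1.2), the hypotheses and the spectrum, and it achieves $q_u(U_0)=0$. Thus (A0)–(A2) hold with $\kappa=1$, and Proposition 2.3 applies.

*Large frequencies.* It remains to rule out a sequence of eigenfunctions $U$ with $\epsilon\to0$, $\operatorname{Re}\lambda\ge0$ and $|\lambda|\to\infty$. Choose a new constant real basis of $\mathbb R^{n+r}$ in which $\mathcal A_0$ is diagonal. Let $d_j$ be its distinct eigenvalues, and let $Q_{jj}$ be the corresponding diagonal blocks of $\mathcal Q_0$.

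In $\det(\mu-i\xi d_j+i\xi\mathcal A_0-\mathcal Q_0)$, divide the rows outside block $j$ by $\xi$. As $\xi\to\infty$, the result converges, locally uniformly in $\mu$, to a nonzero multiple of $\det(\mu-Q_{jj})$. Hurwitz's theorem and (H3) give $\operatorname{Re}\sigma(Q_{jj})\le-\theta$. By Lyapunov's lemma, we may choose the basis within each eigenspace so that $\operatorname{Re}Q_{jj}<0$.

The eigenvalue equation is

$$\lambda U+\mathcal AU'=(\mathcal Q-\mathcal A')U,\qquad \mathcal A'=o(1). \tag{4.1}$$

Multiplying by $\lambda^{-1}\mathcal A^{-1}$ and taking Fourier transforms gives
$$\|(\mathcal A_0^{-1}+i\xi/\lambda)\hat U\|=o(\|U\|).$$
Lemma 2.2, with $D=\mathcal A_0^{-1}$ and $E=-\mathcal Q_0$, yields $\operatorname{Re}\langle\mathcal Q_0U,U\rangle\le-c\|U\|^2$.

By (H1), the eigenprojections $\Pi_j$ of $\mathcal A$ are $C^1$ near $U_0$. The matrix $\mathcal S:=\sum_j\Pi_j^T\Pi_j$ satisfies $\mathcal S_0=I$, and $\mathcal S\mathcal A$ is symmetric, with $(\mathcal S\mathcal A)'=o(1)$ along the profile. Pairing (4.1) with $\mathcal SU$ and using (2.1), we obtain
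$$0\le\operatorname{Re}\lambda\,\langle\mathcal SU,U\rangle=\operatorname{Re}\langle\mathcal Q_0U,U\rangle+o(\|U\|^2)<0,$$
a contradiction. ∎

**Remark 4.3.** The use of the blocks $Q_{jj}$ and of Lyapunov bases at high frequency is known from damping estimates for nonsymmetric balance laws; see [B.2]. There the off-diagonal blocks are removed by a further change of variables. For an eigenfunction, Lemma 2.2 makes this unnecessary.
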